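\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\DeclareMathOperator{\vech}{vech}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sign}{sign}
\newcommand{\toD}{\overset{\mathrm{D}}{\longrightarrow}}

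\begin{document}

\title{\bf A Short Proof of Joint Normality for Time- and State-Domain
Estimators of Volatility Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf ABSTRACT}\\
A short proof is given of the theorem of Fan, Fan and Lv (2007) that,
conditionally on the current value of a scalar factor, the time-domain
and state-domain estimators of a volatility matrix are asymptotically
normal and independent. The proof rests on the reversibility of the
factor. Reversing time turns the conditioning into an initial
condition. It also yields one smoothing inequality, which controls
both the kernel averages and the effect of the conditioning. The two
normal limits then come from the martingale central limit theorem. The
argument needs fewer assumptions than the original one, and it allows
the two estimators to have effective sample sizes of the same order.

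\bigskip\bigskip

\noindent Today's volatility matrix can be estimated from the latest
returns, or from all past returns recorded when a driving factor stood
near its present level. Fan, Fan and Lv (2007), henceforth FFL, average
the two estimates. Their main result, Theorem 3, says that the two
errors are asymptotically independent normal vectors, given the present
level of the factor. This determines the law of the average and its
best weight. The scalar case is due to Fan, Fan and Jiang (2007).

The proof in FFL, the only one we know for the matrix theorem, treats
each difficulty with a different tool. The time domain takes a
H\"older estimate for sample paths and three lemmas. The kernel
averages take local time, L\'evy's modulus of continuity and the ratio
ergodic theorem. Normality in the state domain takes a big-block and
small-block argument, whose details are omitted. These calculations are
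made under the stationary law, and the passage to the conditional law
is not spelled out.

We start instead from the fact that a stationary scalar diffusion is
reversible. Read backward from the present, the data follow the
original model with a different drift, started at the present level $x$
of the factor. The time-domain estimator is then a weighted sum of
independent variables, up to an error that a crude bound removes.
Reversibility and It\^o's formula also show that conditioning on the
present changes little about data that are $s$ time units old: the
conditional mean of any function of them is at most $C(1+s^{-1/4})$
times its stationary $L^2$ norm. So the state-domain estimator can be
analyzed under the stationary law, where its leading term is a
martingale, and the result carried over.

Most of the ingredients are known. See Kent (1978) and Haussmann and
Pardoux (1986) for time reversal, and Lyons and Zheng (1988) for
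splitting a functional according to its behavior under reversal.
Freezing the volatility over a short window is standard for rolling
estimators (Foster and Nelson, 1996), as are martingale methods for
kernel estimators of volatility (Florens-Zmirou, 1993). Bounding a
return probability by its monotonicity and an occupation time is a
familiar device; see, for example, Biskup, Ding and Goswami (2020). Our
variance bound for kernel averages follows the pattern of Castellana
and Leadbetter (1986) and Amorino and Gloter (2022). The idea of
obtaining independence by discarding a stretch of recent data is taken
from FFL. None of their lemmas or theorems is used.

\section{Model and Assumptions}

Let $\bW$ be an $m$-dimensional Brownian motion. The $d$-dimensional
process $\bX$ and the scalar factor $f$ satisfy
\begin{equation}\label{model}
d\bX_s=\bmu(f_s)\,ds+\bsigma(f_s)\,d\bW_s,\qquad
df_s=a(f_s)\,ds+\bb(f_s)^Td\bW_s,
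\end{equation}
with $f_0$ independent of $\bW$. The target is $\bSig=\bsigma\bsigma^T$.
Both processes are observed at $t_k=k\Delta$, $0\le k\le N$, and the
current time is $t=N\Delta$. Put
$\bY_k=\Delta^{-1/2}(\bX_{t_{k+1}}-\bX_{t_k})$. By the \emph{data} on a
time interval we mean the values of $f$ and the increments of $\bX$
there.

We write $P_y$ for the law of the model started at $f_0=y$, and
$H_sg(y)=E_yg(f_s)$. The stationary law of the model is $P$, the law of
$f_0$ under $P$ is $\pi$, and $\pi g=\int g\,d\pi$. The symbol
$\|\cdot\|_r$ denotes the norm of $L^r(\pi)$ or $L^r(P)$, and $|\cdot|$
the Euclidean norm.

\medskip
\noindent{\bf\em Assumption 1}. The functions $\bmu,\bsigma,a,\bb$ are
globally Lipschitz.

\medskip
\noindent{\bf\em Assumption 2}. The factor is stationary, and $\pi$ has
a bounded continuous density $p$. Rosenblatt's $G_2$ condition holds:
for some $s_0>0$ and $\alpha<1$, $\|H_{s_0}g\|_2\le\alpha\|g\|_2$
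whenever $\pi g=0$.

\medskip
\noindent{\bf\em Assumption 3}. The kernel $K$ is a symmetric $C^1$
probability density, and $\int(1+|u|)^5|K'(u)|\,du<\infty$.

\medskip
These assumptions are in force throughout. They are a subset of
Assumptions 1--5 of FFL, whose conditions on moments and on transition
densities are not needed. We fix a point $x$ at which $p(x)>0$ and
$\bSig$ is twice differentiable. Let $\mu_j=\int u^jK(u)\,du$,
$\nu_0=\int K^2(u)\,du$, and
\[
\Lambda(x)=P_D\{\bSig(x)\otimes\bSig(x)\}P_D^T .
\]
Here $\vech$ stacks the lower half of a symmetric matrix, $D$ is the
duplication matrix and $P_D=(D^TD)^{-1}D^T$. Thus $2\Lambda(x)$ is the
covariance matrix of $\vech(\xi\xi^T)$ for
$\xi\sim\mathcal N(0,\bSig(x))$.\footnote{The statement in FFL has the
transpose on the other factor. The form given here has matching
dimensions and is the one in their proof of Theorem 2.}

The event $f_t=x$ has probability zero, so we first identify the
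conditional law.

\begin{proposition}\label{P1}
There is an open interval $I\ni x$ on which $\bb\ne0$ and which $f$
never leaves. The operators $H_s$ are self-adjoint on $L^2(\pi)$. For
some locally bounded function $\widetilde\bmu$ on $I$, the process
$(f_{t-s},\bX_{t-s}-\bX_t)_{s\le t}$ has under $P$ the same law as
$(f_s,\widetilde\bX_s)_{s\le t}$, where
\begin{equation}\label{rev}
\widetilde\bX_s=\int_0^s\widetilde\bmu(f_v)\,dv+\int_0^s\bsigma(f_v)\,d\bW_v .
\end{equation}
The law of $(f,\widetilde\bX)$ under $P_y$ is weakly continuous in
$y\in I$.
\end{proposition}

Accordingly, the conditional law $Q=P(\,\cdot\mid f_t=x)$ of the data is
obtained by running $(f,\widetilde\bX)$ from $f_0=x$ and reading it
backward. By the continuity statement, $Q$ is also the limit of
$P(\,\cdot\mid|f_t-x|\le\epsilon)$ as $\epsilon\downarrow0$.

Fix a compact interval $J\subset I$, with $x$ in its interior, on which
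$p>0$. The next inequality is the main tool.

\begin{proposition}\label{P2}
There is a constant $C$ such that, for all $s>0$,

(i) $\|H_sg\|_2\le C(1+s^{-1/4})\|g\|_1$ for every bounded $g$ that
vanishes outside $J$;

(ii) $E_Q|\xi|\le C(1+s^{-1/4})\|\xi\|_2$ for every function $\xi$ of the
data on $[0,t-s]$.
\end{proposition}

\section{ESTIMATION FROM RECENT INFORMATION}

For a window length $n\le N$ and a discount factor $0<\lambda\le1$, the
time-domain estimator is
\[
\widehat\bSig_{T,t}=\sum_{i=1}^nc_i\bY_{N-i}\bY_{N-i}^T,\qquad
c_i=\lambda^{i-1}\Big/\sum_{j=1}^n\lambda^{j-1}.
\]
All limits are taken as $N\to\infty$. We require
\begin{equation}\label{CT}
n\to\infty,\qquad n^2\Delta\to0,\qquad n(1-\lambda)\to\tau<\infty,
\end{equation}
and set $\kappa=\tau(1+e^\tau)/(e^\tau-1)$, with $\kappa=2$ when $\tau=0$.

\begin{theorem}\label{T1}
If (\ref{CT}) holds, then under $Q$,
\[
U_T\equiv\sqrt n\,\vech\{\widehat\bSig_{T,t}-\bSig(x)\}
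\toD\mathcal N(0,\kappa\Lambda(x)).
\]
\end{theorem}

\section{ESTIMATION FROM HISTORICAL INFORMATION}

For a bandwidth $h$, let $u_k=(f_{t_k}-x)/h$ and
$S_j=(Nh)^{-1}\sum_{k<N}u_k^jK(u_k)$. The state-domain estimator is the
local linear fit
\[
\widehat\bSig_{S,t}=\sum_{k<N}w_k\bY_k\bY_k^T,\qquad
w_k=\frac{K(u_k)(S_2-u_kS_1)}{Nh\,(S_0S_2-S_1^2)} .
\]
We require
\begin{equation}\label{CS}
N\Delta\to\infty,\qquad Nh\to\infty,\qquad Nh^5=O(1),\qquad Nh\Delta^2\to0 .
\end{equation}
In particular $h\to0$ and $\Delta\to0$. One law of large numbers covers
the sums $S_j$, the bias and the conditional variance.

\begin{proposition}\label{P3}
Assume (\ref{CS}). Let $g_N\to g$ pointwise, with
$|g_N(u)|\le C/(1+u^2)$, and put
$L_\ell=(Nh)^{-1}\sum_{k<\ell}g_N(u_k)$. Then
$L_N\to p(x)\int g(u)\,du$ in $L^2(P)$, and
$\|L_\ell\|_2\le C\sqrt{\ell/N}$ for all $\ell\le N$.
\end{proposition}

\begin{theorem}\label{T2}
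If (\ref{CS}) holds, then under $P$,
\[
U_S\equiv\sqrt{Nh}\,\vech\Big\{\widehat\bSig_{S,t}-\bSig(x)
-\tfrac12h^2\mu_2\bSig''(x)\Big\}
\toD\mathcal N(0,2\nu_0p(x)^{-1}\Lambda(x)).
\]
\end{theorem}

\section{AGGREGATION OF THE TWO ESTIMATORS}

\subsection{Joint Normality}

For a weight $\omega_t$, the aggregated estimator is
$\widehat\bSig_{A,t}=\omega_t\widehat\bSig_{S,t}+(1-\omega_t)\widehat\bSig_{T,t}$.

\begin{theorem}\label{T3}
Assume (\ref{CT}) and (\ref{CS}). Conditionally on $f_t=x$, the
following hold.

(i) The two estimators are asymptotically normal and independent:
\[
\begin{pmatrix}U_S\\U_T\end{pmatrix}\toD
\mathcal N\left(0,\begin{pmatrix}2\nu_0p(x)^{-1}\Lambda(x)&0\\
0&\kappa\Lambda(x)\end{pmatrix}\right).
\]

(ii) If $Nh/n\to b\in(0,\infty)$, and $\omega_t$ equals a constant
$\omega=\omega(x)$ or tends to it in probability, then
\[
\sqrt{Nh}\,\vech\Big\{\widehat\bSig_{A,t}-\bSig(x)
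-\tfrac12h^2\omega_t\mu_2\bSig''(x)\Big\}\toD\mathcal N(0,\Omega(x)),
\]
where $\Omega(x)=\{2\omega^2\nu_0p(x)^{-1}+b(1-\omega)^2\kappa\}\Lambda(x)$.
\end{theorem}

The variance in (ii) is smallest at the weight
$\omega=b\kappa p(x)/\{2\nu_0+b\kappa p(x)\}$ found by FFL. The proof
shows that $S_0\to p(x)$ in $Q$-probability, so $S_0$ may be substituted
for $p(x)$ in this weight.

\subsection{Comparison of the Rate Conditions}

FFL assume that $n\to\infty$, $n(1-\lambda)\to\tau$, $\Delta\to0$, and
\begin{equation}\label{FFL}
n\Delta^{2q/(2q+1)}\to0,\quad N\Delta\to\infty,\quad h=O(N^{-1/5}),\quad
h^{-1}\sqrt{\Delta\log\Delta^{-1}}\to0,
\end{equation}
for a certain $q\in(0,1/2)$. Since $2q/(2q+1)<1/2$, the first condition
gives $n^2\Delta\to0$. The last gives $\Delta=o(h^2)$. Hence
$Nh=N\Delta\cdot h/\Delta\to\infty$ and $Nh\Delta^2=o(Nh^5)=o(1)$. So
(\ref{CT}) and (\ref{CS}) hold, and Theorem \ref{T3} contains Theorem 3
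of FFL.

\medskip
\noindent{\bf\em Remark 1}. The weaker conditions matter for part (ii).
Under (\ref{FFL}),
\[
\frac{Nh}{n}=N\Delta\cdot\frac{h}{\sqrt\Delta}\cdot\frac1{n\sqrt\Delta}\to\infty,
\]
so no sequence satisfies both (\ref{FFL}) and $Nh/n\to b<\infty$.
Conditions (\ref{CT}) and (\ref{CS}) allow every $b\in(0,\infty)$: take
$\Delta=N^{-3/4}$, $h=bN^{-3/4}$ and $n=\lfloor N^{1/4}\rfloor$.

\section{DISCUSSIONS}

The two estimators are asymptotically independent because the
state-domain estimator can do without the last $\sqrt t$ units of time.
This remains true when the factor is known to end at $x$, where the
kernel weight is concentrated. The singularity $s^{-1/4}$ in
Proposition \ref{P2} is too weak to offset the size $\sqrt{s/t}$ of a
block of length $s$. Propositions \ref{P1} and \ref{P2} both use the fact
that the factor is scalar, as it is in the theorem of FFL. We make no
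claim about several factors.

\bigskip\bigskip
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\noindent{\Large\bf APPENDIX: PROOFS}

\bigskip
\noindent The positive constants $C$ and $c$ may change from line to
line. They may depend on the model, $K$ and $x$, but not on $N$. We take
$N$ large enough that $h\le1$ and $\Delta\le1$. Besides basic stochastic
calculus, we use two classical results.

\begin{itemize}
\item[(R)] A stationary solution of $df=a(f)\,ds+\beta(f)\,dB$ that stays
in an open interval, on which $a$ and $\beta$ are locally Lipschitz and
$\beta>0$, is reversible. That is, $(f_{t-s})_{s\le t}$ has the law of
$(f_s)_{s\le t}$, and $H_s$ is self-adjoint. (The transition density is
symmetric with respect to the speed measure, and $\pi$ is that measure
normalized; see It\^o and McKean, 1965, Section 4.11, and Kallenberg,
2002, Chapter 23.)
\item[(M)] Let $\zeta_k$ be an array of vector martingale differences.
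If $\sum E|\zeta_k|^4\to0$ and the sum of the conditional covariance
matrices tends in probability to a constant $V$, then
$\sum\zeta_k\toD\mathcal N(0,V)$ (Hall and Heyde, 1980, Corollary 3.1,
with the Cram\'er--Wold device).
\end{itemize}

\noindent The three assumptions give, respectively,
\begin{align}
E_y|f_s-y|^r&\le C_r\,s^{r/2}(1+|y|)^r\qquad(s\le1,\ r\ge1),\label{mom}\\
\|H_s(g-\pi g)\|_2&\le Ce^{-cs}\|g\|_2,\label{gap}\\
K(u)\le\int_{|u|}^\infty|K'(v)|\,dv&\le C(1+|u|)^{-5}.\label{ker}
\end{align}
For (\ref{mom}), see Karatzas and Shreve (1991, Problem 5.3.15).

\bigskip
\noindent{\large\bf A.1\quad Proof of Proposition 1}

\medskip
\noindent Suppose that $\bb(z)=0$. By the Lipschitz condition, $f-z$
solves a linear equation with bounded random coefficients and constant
forcing term $a(z)$. Hence
\[
f_s-z=\mathcal E_s\Big\{f_0-z+a(z)\int_0^s\mathcal E_v^{-1}dv\Big\}
\]
for a positive stochastic exponential $\mathcal E$. So $\sign(f_s-z)$ is
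monotone in $s$, in a direction fixed by $a(z)$. By stationarity it is
constant in $s$, and by (\ref{gap}) it is nonrandom. Since $p>0$ near
$x$, we get $z\ne x$, and $f$ stays strictly on the same side of $z$ as
$x$. Therefore $f$ stays in the component $I$ of $\{\bb\ne0\}$ that
contains $x$. This holds from every starting point in $I$, because a
nondegenerate scalar diffusion reaches any point of $I$ from any other
with positive probability.

On $I$, let $\beta=|\bb|$ and $\be=\bb/\beta$, and complete $\be$
measurably to an orthogonal matrix $(\be,\bO)$. By L\'evy's theorem,
$B=\int\be(f)^Td\bW$ and $B'=\int\bO(f)^Td\bW$ are independent Brownian
motions. We have $df=a(f)\,ds+\beta(f)\,dB$. So (R) applies, and $f$,
being a function of $(f_0,B)$, is independent of $B'$.

Let $\bGam$ be a primitive of the locally Lipschitz function
$\bsigma\be/\beta$. It\^o's formula holds for $\bGam$ (Karatzas and
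Shreve, 1991, Problem 3.7.3). It gives
\[
\bX_s-\bX_0=\bA_s+\int_0^s\bgamma(f_v)\,dv,\qquad
\bA_s=\bGam(f_s)-\bGam(f_0)+\bM_s,
\]
where $\bM=\int(\bsigma\bO)(f)\,dB'$ and
$\bgamma=\bmu-a\bGam'-\frac12\beta^2\bGam''$ is locally bounded. Given
$f$, the process $\bM$ is centered Gaussian, with independent increments
and covariance rate $(\bsigma\bO\bO^T\bsigma^T)(f_s)$. By (R), the pair
$(f_{t-s},\bA_{t-s}-\bA_t)_{s\le t}$ therefore has the law of
$(f_s,\bA_s)_{s\le t}$. The time integral changes sign under reversal.
This proves (\ref{rev}), with $\widetilde\bmu=\bmu-2\bgamma$ and
$\widetilde\bX=2\bA-(\bX-\bX_0)$.

Finally, $\bM=\int(\bsigma-\bsigma\be\be^T)(f)\,d\bW$. The last expression
for $\widetilde\bX$ thus involves only continuous functions of $f$ and
their integrals. Like $f$, it is continuous in probability in the
starting point. $\blacksquare$

\bigskip
\noindent{\large\bf A.2\quad Proof of Proposition 2}

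\medskip
\noindent(i) Since $H_s$ is a positive contraction, we may assume that
$s\le1$ and, by approximation, that $g\ge0$ is continuous. The function
$\phi(y)=\int|y-z|g(z)\,dz$ has $\phi''=2g$ and $|\phi'|\le C\|g\|_1$. For
$y\in J$, It\^o's formula and (\ref{mom}) give
\[
E_y\int_0^s(\beta^2g)(f_v)\,dv
=E_y\Big\{\phi(f_s)-\phi(y)-\int_0^s(a\phi')(f_v)\,dv\Big\}
\le C\sqrt s\,\|g\|_1 .
\]
Recall that $\beta\ge c$ on $J$, and integrate against $g(y)\pi(dy)$. By
self-adjointness, $\pi(gH_vg)=\|H_{v/2}g\|_2^2\ge\|H_sg\|_2^2$ for
$v\le s$. Hence
\[
s\|H_sg\|_2^2\le\int_0^s\pi(gH_vg)\,dv\le C\sqrt s\,\|g\|_1^2 .
\]

(ii) If $G$ is bounded and continuous, so is $H_sG$. Apply (i) to the
right side of $\pi(gH_sG)=\pi(GH_sg)$, and let $g\,d\pi$ tend to the
point mass at $x$. This gives
\[
|H_sG(x)|\le C(1+s^{-1/4})\|G\|_2 .
\]
The bound extends to all Borel $G\ge0$ by truncation and approximation
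in $L^2(\pi+P_x(f_s\in\cdot))$. Take $G(y)=E(|\xi|\mid f_{t-s}=y)$. Then
$\|G\|_2\le\|\xi\|_2$, and the Markov property of the reversed model
gives $E_Q|\xi|=H_sG(x)$. $\blacksquare$

\bigskip
\noindent{\large\bf A.3\quad Proof of Theorem 1}

\medskip
\noindent By Proposition \ref{P1}, we may work under $P_x$ and replace
$-\bY_{N-i}$ by
$\widetilde\bY_i=\Delta^{-1/2}(\widetilde\bX_{t_i}-\widetilde\bX_{t_{i-1}})$.
With probability tending to one, $f$ stays in $J$ up to time
$n\Delta\to0$. So we may also replace $\widetilde\bmu$ by the bounded
function $\widetilde\bmu1_J$. The vectors
$\beps_i=\Delta^{-1/2}(\bW_{t_i}-\bW_{t_{i-1}})$ are independent standard
normal, and It\^o's isometry and (\ref{mom}) give
\begin{equation}\label{freeze}
E_x|\widetilde\bY_i-\bsigma(x)\beps_i|^2\le Cn\Delta\qquad(i\le n).
\end{equation}
Since $\sum c_i=1$, replacing each $\widetilde\bY_i$ by
$\bsigma(x)\beps_i$ changes $U_T$ by $O(\sqrt{n^2\Delta})=o(1)$ in $L^1$.
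What remains is
\[
\sum_{i=1}^n\sqrt n\,c_i\vech\{\bsigma(x)\beps_i\beps_i^T\bsigma(x)^T-\bSig(x)\}.
\]
Here $\max c_i=O(1/n)$ and
$n\sum c_i^2\to\int_0^1e^{-2\tau v}dv\big/(\int_0^1e^{-\tau v}dv)^2=\kappa/2$.
The theorem follows from (M). $\blacksquare$

\bigskip
\noindent{\large\bf A.4\quad Proof of Proposition 3}

\medskip
\noindent Let $G(y)=h^{-1}g_N((y-x)/h)$. Then $EL_\ell=(\ell/N)\pi G$, and
by dominated convergence
$\pi G=\int g_N(u)p(x+hu)\,du\to p(x)\int g(u)\,du$. Also
$\|G\|_1\le C$, $\|G\|_2^2\le C/h$, and $|G|\le Ch$ outside $J$.
Proposition \ref{P2}(i), applied to $G1_J$, yields
$\|H_sG\|_2\le C(1+s^{-1/4})$. Together with (\ref{gap}), this gives
\[
\cov\{G(f_0),G(f_s)\}=\|H_{s/4}(H_{s/4}G-\pi G)\|_2^2\le Cs^{-1/2}e^{-cs}.
\]
The sum of this bound over $s=\Delta,2\Delta,\dots$ is at most
$C/\Delta$. Therefore
\[
\var(L_\ell)\le C\,\frac\ell N\Big(\frac1{Nh}+\frac1{N\Delta}\Big),
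\]
and both claims follow. $\blacksquare$

\bigskip
\noindent{\large\bf A.5\quad Proof of Theorem 2}

\medskip
\noindent Let $\bSig_*$ be the second-order Taylor polynomial of $\bSig$
at $x$, and put
\[
\bR_k=\bY_k\bY_k^T-\bSig_*(f_{t_k}),\qquad
\bV_j=(Nh)^{-1/2}\sum_{k<N}u_k^jK(u_k)\bR_k\quad(j=0,1).
\]
Since $\sum w_k=1$ and $\sum w_ku_k=0$, we have the identity
\begin{equation}\label{alg}
U_S=\vech\Big\{\frac{S_2\bV_0-S_1\bV_1}{S_0S_2-S_1^2}
+\frac{\sqrt{Nh^5}}2\Big(\frac{S_2^2-S_1S_3}{S_0S_2-S_1^2}-\mu_2\Big)\bSig''(x)\Big\}.
\end{equation}
Collect the six sums in the vector
$Z=(S_0,\dots,S_3,\vech\bV_0,\vech\bV_1)=\sum_{k<N}\eta_k$. The summands
$\eta_k$ are functions of $(f_{t_k},\bY_k)$ and are stationary under $P$.

\begin{lemma}\label{L1}
Under $P$, $Z$ converges in law to a vector $Z_\infty$. In the limit,
$S_j$ equals $p(x)\mu_j$ and $\vech\bV_0$ is
$\mathcal N(0,2\nu_0p(x)\Lambda(x))$. Moreover,
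\begin{equation}\label{block}
\Big\|\sum_{k<\ell}\eta_k\Big\|_2\le C\sqrt{\ell/N}\qquad(\ell\le N).
\end{equation}
\end{lemma}

Since $\mu_1=0$ and $Nh^5=O(1)$, the convergence $Z\toD Z_\infty$ turns
(\ref{alg}) into $U_S=\vech\bV_0/p(x)+o_p(1)$. So the lemma implies
Theorem \ref{T2}.

\medskip
\noindent{\bf\em Proof of Lemma \ref{L1}}. For the $S_j$, both claims
follow from Proposition \ref{P3} and (\ref{ker}). For the $\bV_j$, we
first compute the moments of one step, started at $y=x+hu$. Write
$\bY_0=\bY'+\bY''$, where $\bY'$ comes from the drift and $\bY''$ from the
stochastic integral. By (\ref{mom}) and the Burkholder--Davis--Gundy
inequality, in the norm of $L^8(P_y)$,
\begin{equation}\label{step}
\|\bY'-\sqrt\Delta\,\bmu(y)\|\le C\Delta(1+|u|),\qquad
\|\bY''-\bsigma(y)\beps_1\|\le C\sqrt\Delta\,(1+|u|).
\end{equation}
Consequently,
\begin{equation}\label{second}
E_y|\bR_0|^4\le C(1+|u|)^8,\qquad
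\cov_y(\vech\bR_0)\to2\Lambda(x)\ \text{ for each }u.
\end{equation}
Next, $E_y\bY''=0$, so (\ref{step}) and It\^o's isometry give
\[
E_y\bR_0=\frac1\Delta\int_0^\Delta E_y\{\bSig(f_s)-\bSig_*(y)\}\,ds
+O(\Delta(1+u^2)).
\]
By It\^o's formula, replacing $\bSig_*(y)$ by $\bSig_*(f_s)$ costs another
$O(\Delta(1+u^2))$. As $\bSig$ grows at most quadratically,
$|\bSig(z)-\bSig_*(z)|=(z-x)^2\rho(z)$, where $\rho$ is bounded and
$\rho(z)\to\rho(x)=0$ as $z\to x$. Using
$(f_s-x)^2\le2h^2u^2+2(f_s-y)^2$, we obtain
\[
|E_y\bR_0|\le C\Delta(1+u^2)+2h^2u^2\sup_{s\le\Delta}E_y\rho(f_s).
\]
By (\ref{mom}), the supremum tends to zero for each $u$. In view of
(\ref{CS}),
\begin{equation}\label{first}
\sqrt{Nh}\,|E_y\bR_0|\le C(1+u^2),\qquad
\sqrt{Nh}\,E_y\bR_0\to0\ \text{ for each }u.
\end{equation}

Now split each summand of $(\vech\bV_0,\vech\bV_1)$ into its conditional
mean given the past at time $t_k$ and a martingale difference $\zeta_k$.
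The conditional means add up to the sums of Proposition \ref{P3} with
\[
g_N(u)=u^jK(u)\sqrt{Nh}\,E_{x+hu}\vech\bR_0,\qquad j=0,1.
\]
By (\ref{ker}) and (\ref{first}), that proposition applies with $g=0$. So
these sums tend to zero and obey (\ref{block}). The conditional
covariances of the $\zeta_k$ add up to sums of the same kind, with
\[
g_N(u)=u^jK^2(u)\cov_{x+hu}(\vech\bR_0),\qquad j=0,1,2.
\]
By (\ref{ker}) and (\ref{second}), they converge to constants, and the
limit for $j=0$ is $2\nu_0p(x)\Lambda(x)$. The same two bounds and the
boundedness of $p$ give $E|\zeta_k|^2\le C/N$ and
$E|\zeta_k|^4\le C/(N^2h)$. The first inequality yields (\ref{block}) for
the martingale part. The second gives $\sum E|\zeta_k|^4\to0$, so (M)
applies. $\blacksquare$

\bigskip
\noindent{\large\bf A.6\quad Proof of Theorem 3}

\medskip
\noindent Let $\ell=\lceil\sqrt t/\Delta\rceil$ and $r=\ell\Delta$, so that
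$r\to\infty$ and $r/t\to0$. The sum $Z'=\sum_{k<N-\ell}\eta_k$ is a
function of the data on $[0,t-r]$.

We first show that $Z-Z'\to0$ in probability under both $P$ and $Q$.
Under $P$ this follows from (\ref{block}). Under $Q$, the last summand
satisfies $|\eta_{N-1}|\le C(Nh)^{-1/2}(1+|\bR_{N-1}|)$. It tends to zero,
because $f_{t-\Delta}$ and $\bY_{N-1}$ are bounded in $Q$-probability by
(\ref{mom}) and (\ref{freeze}). Group the other summands of $Z-Z'$
according to $2^j\le N-1-k<2^{j+1}$, and put $s=2^j\Delta\le r$. The $j$th
group has at most $2^j$ consecutive terms and depends only on the data
on $[0,t-s]$. By Proposition \ref{P2}(ii) and (\ref{block}), the norm of
its sum has $Q$-expectation at most
\[
C(1+s^{-1/4})\sqrt{2^j/N}=C(s^{1/2}+s^{1/4})/\sqrt t .
\]
These bounds form two geometric series in $j$, with total
$O(\sqrt{r/t})=o(1)$.

Next, fix vectors $\theta$ and $\vartheta$, and let
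$G(y)=E(e^{i\theta^TZ'}\mid f_{t-r}=y)$. Then $|G|\le1$, and
$\pi G=Ee^{i\theta^TZ'}\to Ee^{i\theta^TZ_\infty}$. For large $N$, $U_T$
depends only on the data on $[t-1,t]$. By the Markov property of the
reversed model, the $Q$-expectation of $e^{i\theta^TZ'}$ given those data
is $H_{r-1}G(f_{t-1})$. Proposition \ref{P2}(ii), with $s=1$, and
(\ref{gap}) now give
\[
\big|E_Qe^{i\theta^TZ'+i\vartheta^TU_T}-\pi G\cdot E_Qe^{i\vartheta^TU_T}\big|
\le E_Q\big|H_{r-1}G(f_{t-1})-\pi G\big|\le Ce^{-cr}\to0 .
\]
Hence, under $Q$, the pair $(Z,U_T)$ converges in law to $Z_\infty$ and
an independent vector with the limit law of Theorem \ref{T1}. By
(\ref{alg}), $U_S=\vech\bV_0/p(x)+o_p(1)$ under $Q$ as well. This proves
(i). The statistic in (ii) equals
$\omega_tU_S+(1-\omega_t)\sqrt{Nh/n}\,U_T$, so (ii) follows from (i) by
Slutsky's lemma. $\blacksquare$

\bigskip
\begin{center}REFERENCES\end{center}
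{\small
\begin{itemize}
\item[] Amorino, C., and A. Gloter. (2022). ``Estimation of the Invariant
Density for Discretely Observed Diffusion Processes: Impact of the
Sampling and of the Asynchronicity.'' arXiv:2203.01055.

\item[] Biskup, M., J. Ding, and S. Goswami. (2020). ``Return Probability
and Recurrence for the Random Walk Driven by Two-Dimensional Gaussian
Free Field.'' {\em Communications in Mathematical Physics} 373, 45--106.

\item[] Castellana, J. V., and M. R. Leadbetter. (1986). ``On Smoothed
Probability Density Estimation for Stationary Processes.''
{\em Stochastic Processes and Their Applications} 21, 179--193.

\item[] Fan, J., Y. Fan, and J. Jiang. (2007). ``Dynamic Integration of
Time- and State-Domain Methods for Volatility Estimation.'' {\em Journal
of the American Statistical Association} 102, 618--631.
arXiv:math/0506029.

\item[] Fan, J., Y. Fan, and J. Lv. (2007). ``Aggregation of
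Nonparametric Estimators for Volatility Matrix.'' {\em Journal of
Financial Econometrics} 5, 321--357. Statements are quoted from
arXiv:math/0701107.

\item[] Florens-Zmirou, D. (1993). ``On Estimating the Diffusion
Coefficient from Discrete Observations.'' {\em Journal of Applied
Probability} 30, 790--804.

\item[] Foster, D. P., and D. B. Nelson. (1996). ``Continuous Record
Asymptotics for Rolling Sample Variance Estimators.'' {\em Econometrica}
64, 139--174.

\item[] Hall, P., and C. C. Heyde. (1980). {\em Martingale Limit Theory
and Its Application}. New York: Academic Press.

\item[] Haussmann, U. G., and E. Pardoux. (1986). ``Time Reversal of
Diffusions.'' {\em Annals of Probability} 14, 1188--1205.

\item[] It\^o, K., and H. P. McKean. (1965). {\em Diffusion Processes and
Their Sample Paths}. Berlin: Springer-Verlag.

\item[] Kallenberg, O. (2002). {\em Foundations of Modern Probability}
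(2nd ed.). New York: Springer-Verlag.

\item[] Karatzas, I., and S. E. Shreve. (1991). {\em Brownian Motion and
Stochastic Calculus} (2nd ed.). New York: Springer-Verlag.

\item[] Kent, J. (1978). ``Time-Reversible Diffusions.'' {\em Advances in
Applied Probability} 10, 819--835.

\item[] Lyons, T. J., and W. Zheng. (1988). ``A Crossing Estimate for the
Canonical Process on a Dirichlet Space and a Tightness Result.''
{\em Ast\'erisque} 157--158, 249--271.
\end{itemize}}

\end{document}
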